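# A maximum principle proof of the cut-point Green's function formula for SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhan found the sharp asymptotics of the probability that chordal SLE$_\kappa$, $\kappa\in(4,8)$, together with two boundary arcs, has a cut point in a small disc. His proof grows the curve from both ends simultaneously. We give a short proof in which the curve is only ever explored from one end. Each end yields a differential inequality, and an elementary maximum principle combines the two. The relative error also improves, from $O((r/R)^{1-8/(5\kappa)})$ to $O(r/R)$.

## 1. Introduction

Fix $\kappa\in(4,8)$ and set
$$\alpha=\frac{3\kappa}8-1,\qquad p=\frac8\kappa-1\in(0,1),\qquad q=1-\frac4\kappa\in(0,\tfrac12).$$
Constants $C$, and the constants in $O(\cdot)$, depend only on $\kappa$.

Let $D$ be a Jordan domain with distinct boundary points $a_1,b_1,a_2,b_2$ in clockwise order. Let $A_j$ be the component of $\partial D\setminus\{b_1,b_2\}$ containing $a_j$, and let $\gamma$ be chordal SLE$_\kappa$ in $D$ from $a_1$ to $a_2$. Call $t\in(0,\infty)$ a *cut time* if
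$$\big(A_1\cup\gamma[0,t)\big)\cap\big(A_2\cup\gamma(t,\infty]\big)=\emptyset. \tag{1}$$
The set of cut points of $\gamma\cup A_1\cup A_2$ in $D$ is $K=D\cap\{\gamma(t):t\text{ is a cut time}\}$. Section 6 checks that this agrees almost surely with the topological definition.

Define
$$G(w_1,v_1,w_2,v_2)=\Big|\sin\frac{w_1-w_2}2\Big|^{p}\,\Big|\sin\frac{v_1-v_2}2\Big|^{\kappa q^2/2}\prod_{j,k=1}^2\Big|\sin\frac{w_j-v_k}2\Big|^{q}.$$

**Theorem.** *There are $C_0,r_0\in(0,\infty)$, depending only on $\kappa$, with the following property. Let $z_0\in D$ and $R=\operatorname{dist}(z_0,\partial D)$. Let $f$ map $D$ conformally onto the unit disc $\mathbb D$, with $f(z_0)=0$, $f(a_j)=e^{iw_j}$ and $f(b_j)=e^{iv_j}$. Then for $0<r\le r_0R$,*
$$\mathbb P[K\cap B(z_0,r)\ne\emptyset]=C_0\,|f'(z_0)|^\alpha\, G(w_1,v_1,w_2,v_2)\,r^\alpha\,\big(1+O(r/R)\big).$$

### Previous results

Miller and Wu [MW] proved that the cut set of $\gamma$ has dimension $2-\alpha$, using a one-point estimate of the form $r^{\alpha+o(1)}$. Zhan [Z2, Theorem 1.1] proved the theorem above with relative error $O((r/R)^{\beta_0})$, where $\beta_0=1-\frac8{5\kappa}<\frac45$. This is the best result, and the only proof, that I know of.

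Zhan's proof follows the two-curve method of [Z1]. It constructs two-parameter martingales and commutation couplings, and selects a random curve in the two-dimensional time region. It applies Girsanov's theorem along that curve and identifies the transition density of the resulting diffusion. It also needs a domain Markov property at two-parameter stopping times, proved in a long appendix.

### What is new

All the steps just listed are replaced by one comparison argument, Proposition 5. The ordinary Markov property gives one inequality for each end of the curve. At a point where a smooth function touches the unknown probability, these become linear inequalities for that smooth function, and so they can be averaged. The two explorations never have to be run together. The improved error term is also new.

From [Z1, Z2] I keep the formula for $G$, the slice on which $A_1$ and $A_2$ have equal harmonic measure, the coordinates on that slice with their polynomial eigenfunctions, and the idea of averaging against the stationary measure. Everything needed about these is proved below. The touching argument is standard in the theory of viscosity solutions [CIL], but no theorem of that theory is used. The idea that two growth points give two equations for one function goes back to Dubédat [D].

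### Results used

Besides Itô's formula and classical analysis, we use the following facts about SLE$_\kappa$, $\kappa\in(4,8)$.

* **(F1)** [RS, L] SLE is a continuous curve on $[0,\infty]$, is conformally invariant, and has the domain Markov property at stopping times. Almost surely it misses any given boundary point other than $a_1,a_2$. It hits both components of $\partial D\setminus\{a_1,a_2\}$ at arbitrarily small times.
* **(F2)** [MS3] The time reversal of $\gamma$ is, up to parametrization, SLE$_\kappa$ from $a_2$ to $a_1$.
* **(F3)** [SW] In $\mathbb D$, until it disconnects $0$ from $a_2$, the curve $\gamma$ is a time change of radial SLE$_\kappa(\kappa-6)$ with force point $a_2$.
* **(F4)** Almost surely the set $\{\gamma(t):0<t<\infty,\ \gamma[0,t)\cap\gamma(t,\infty]=\emptyset\}$ is nonempty [MW, Theorem 1.2] and does not meet $\partial D$. The latter is a consequence of duality [MS1, Theorem 1.4], recorded in [GHM]. Almost surely $\gamma$ has no triple points [MW, remark after Theorem 1.1].

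Fact (F4) is used only to show that $C_0\neq0$, and in Section 6.

## 2. Exploring from one end

Take $D=\mathbb D$ and $z_0=0$. Write $a_j=e^{iw_j}$ and $b_j=e^{iv_j}$ with $w_1>v_1>w_2>v_2>w_1-2\pi$. Modulo rotation, a configuration $x$ has coordinates
$$y_1=w_1-v_1,\qquad y_2=w_2-v_2,\qquad \theta=v_1-v_2 .$$
These range over the open simplex $\Omega$ on which the four gaps $y_1,\ \theta-y_2,\ y_2,\ 2\pi-\theta-y_1$ are positive. The function $G$ is continuous on $\overline\Omega$, is at most $1$, and vanishes exactly on $\partial\Omega$.

Write $\mathbb P_x$ for the law of the curve in configuration $x$, and put
$$d=\inf\big(\{|z|:z\in K\}\cup\{1\}\big).$$

**Lemma 1.** *Set $d=1$ for $x\in\partial\Omega$. Then the law of $d$ is weakly continuous in $x\in\overline\Omega$.*

*Proof.* Let $\Omega\ni x_n\to x$, and rotate so that the four marked points converge.

Suppose first that $a_1=a_2$ in the limit. SLE in the half-plane from $-\varepsilon$ to $\varepsilon$ is $\varepsilon$ times a fixed bounded random curve. So our curves shrink to a boundary point, and $d\to1$ in probability.

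Otherwise, apply Möbius automorphisms, tending uniformly to the identity on $\overline{\mathbb D}$, that make $a_1,a_2$ independent of $n$. This changes $d$ by $o(1)$, and lets us use one curve $\gamma$ for all $n$.

If $x\in\Omega$, then almost surely $\gamma$ has positive distance from the limiting points $b_1,b_2$. The sets $\gamma\cap A_j$, and hence the cut times, are then the same for $x_n$ as for $x$ once $n$ is large.

If $x\in\partial\Omega$, some gap tends to zero. By (F2) we may assume that it is adjacent to $a_1$. By (F1), the first time $\gamma$ hits $A_2$ then tends to $0$. By (1), no cut time exceeds this time. Hence $d\to1$. ∎

Parametrize the initial part of $\gamma$ by radial capacity. Let $D_s$ be the component of $\mathbb D\setminus\gamma[0,s]$ containing $0$. Let $g_s:D_s\to\mathbb D$ be the Loewner map, with $g_s(0)=0$ and $g_s'(0)=e^s$. By (F3), the images of $\gamma(s),b_1,a_2,b_2$ under $g_s$ form a diffusion $X^1_s$ in $\Omega$ with generator
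$$L_1=\frac\kappa2\partial_{w_1}^2+\frac{\kappa-6}2\cot\frac{w_1-w_2}2\,\partial_{w_1}+\sum_{v\in\{w_2,v_1,v_2\}}\cot\frac{v-w_1}2\,\partial_v .$$
Its lifetime is the limit of its exit times from compact subsets of $\Omega$. Before this time no point of $\overline{A_2}$ is swallowed, so the hull has positive distance from $\overline{A_2}$.

By (F2), exploring the reversed curve gives a diffusion $X^2$. Its generator $L_2$ is obtained by exchanging the indices $1$ and $2$.

The Koebe functions $k_\pm(r)=r/(1\pm r)^2$ are increasing on $[0,1]$, with $k_+(1)=\frac14$ and $k_-(1)=\infty$. Put
$$u_\pm(x,t)=\mathbb P_x[k_\pm(d)<e^{-t}].$$
We have $k_+(d)\le d\le k_-(d)$, $d\le4k_+(d)$ and $k_-(d)=k_+(d)\big(\frac{1+d}{1-d}\big)^2$. Therefore, for $t\ge2$,
$$u_-(x,t)\le\mathbb P_x[d<e^{-t}]\le u_+(x,t)\le u_-(x,t-Ce^{-t}). \tag{2}$$

**Lemma 2.** *Let $j\in\{1,2\}$, and let $\tau$ be a bounded stopping time of $X^j$ that is smaller than its lifetime. Then*
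$$u_+(x,t)\le\mathbb E_x\,u_+(X^j_\tau,t-\tau),\qquad u_-(x,t)\ge\mathbb E_x\,u_-(X^j_\tau,t-\tau).$$

*Proof.* Condition (1) is symmetric under reversal, so assume $j=1$. Let $h$ be the continuous extension of $g_\tau^{-1}$ to $\overline{\mathbb D}$. By (F1), $\gamma=h\circ\gamma'$ on $[\tau,\infty]$, where, given the past, $\gamma'$ is an SLE in the configuration $X^1_\tau$. Primes denote the objects associated with $\gamma'$.

The map $h$ sends $\mathbb D\cup\overline{A_2'}$ bijectively onto $D_\tau\cup\overline{A_2}$. It sends $A_1'$ into $A_1\cup\gamma[0,\tau]$, which is disjoint from $D_\tau\cup\overline{A_2}$. Hence for $s>\tau$,
$$h^{-1}\big(A_1\cup\gamma[0,s)\big)=A_1'\cup\gamma'[\tau,s),\qquad A_2\cup\gamma(s,\infty]=h\big(A_2'\cup\gamma'(s,\infty]\big).$$
So $\gamma$ and $\gamma'$ have the same cut times after $\tau$, and $K'=g_\tau(K\cap D_\tau)$.

For $z\ne0$ and $\rho_s=|g_s(z)|$, the radial Loewner equation gives
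$$\frac{1-\rho_s}{1+\rho_s}\le\partial_s\log\rho_s\le\frac{1+\rho_s}{1-\rho_s}.$$
Also $\rho k_\pm'(\rho)/k_\pm(\rho)=(1\mp\rho)/(1\pm\rho)$. Thus $e^{-s}k_+(\rho_s)$ is nonincreasing and $e^{-s}k_-(\rho_s)$ is nondecreasing; these are Pick's classical inequalities. If $z\notin D_\tau$, then $\rho_s$ reaches $1$ by time $\tau$. Applying these facts to the points of $K$ gives
$$k_+(d')\le e^\tau k_+(d),\qquad k_-(d')\ge e^\tau k_-(d).$$
The lemma follows by conditioning on $\gamma[0,\tau]$. ∎

## 3. Explicit solutions on a slice

Direct calculation gives
$$L_1\theta=-\cot\frac{y_1}2-\cot\frac{2\pi-\theta-y_1}2<0,\qquad L_2\theta=\cot\frac{y_2}2+\cot\frac{\theta-y_2}2>0. \tag{3}$$
So there are unique smooth positive functions $\omega_1,\omega_2$ on $\Omega$, with sum $1$, such that
$$L=\omega_1L_1+\omega_2L_2$$
satisfies $L\theta=0$. Since $L$ is of first order in $v_1,v_2$, it annihilates every smooth function of $\theta$.

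Let $\Sigma=\Omega\cap\{\theta=\pi\}$, which is the square $(y_1,y_2)\in(0,\pi)^2$. On $\Sigma$ we have $|L_j\theta|=2/\sin y_j$, so $\omega_j=\sin y_j/(\sin y_1+\sin y_2)$. Define on $\overline\Omega$
$$y_\pm=\tfrac12(y_1\pm y_2),\qquad \xi=(\xi_1,\xi_2)=(\cos y_+,\sin y_-).$$
Then $1-|\xi|^2=\sin y_1\sin y_2$, and $\xi$ maps $\Sigma$ diffeomorphically onto the open unit disc. We identify $\Sigma$ with this disc. With $E=\xi\cdot\nabla_\xi$, let
$$\Lambda=\frac\kappa8(\Delta_\xi-E^2)-\frac{\kappa-2}2E .$$

**Lemma 3.** *On $\Omega$ we have $L_1G=L_2G=-\alpha G$. For every polynomial $P$,*
$$L\big(G\,P(\xi)\big)=G\,(\Lambda P-\alpha P)(\xi)\quad\text{on }\Sigma.$$

*Proof.* Put $c_0=\cot\frac{w_1-w_2}2$ and $c_k=\cot\frac{w_1-v_k}2$ for $k=1,2$. Let $\ell=2\partial_{w_1}\log G=pc_0+qc_1+qc_2$. Using $\cot(a-b)(\cot b-\cot a)=1+\cot a\cot b$, we find
$$\begin{aligned}\frac{L_1G}G={}&\frac\kappa8\Big[\ell^2-p(1+c_0^2)-q(2+c_1^2+c_2^2)\Big]+\frac{\kappa-6}4c_0\ell+\frac{pc_0^2+qc_1^2+qc_2^2}2\\&-\frac q2(2+c_0c_1+c_0c_2)-\frac{\kappa q^2}4(1+c_1c_2).\end{aligned}$$
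Since $\kappa p=8-\kappa$ and $\kappa q=\kappa-4$, all quadratic terms cancel. The constant term is $-\frac\kappa8-q-\frac{\kappa q^2}4=-\alpha$. The computation for $L_2$ is symmetric.

It follows that $L_j(G\phi)=G(\hat L_j\phi-\alpha\phi)$ for smooth $\phi$, where $\hat L_j=L_j+\kappa(\partial_{w_j}\log G)\partial_{w_j}$. The coefficient of $\partial_{w_1}$ in $\hat L_1$ is $c_0+\frac{\kappa-4}2(c_1+c_2)$.

On $\Sigma$ we have $c_0=-\tan y_-$, $c_1=\cot\frac{y_1}2$ and $c_2=-\tan\frac{y_1}2$, and
$$\hat L_1y_1=-\tan y_-+(\kappa-4)\cot y_1+\cot\frac{y_1}2,\qquad \hat L_2y_1=-\tan y_--\tan\frac{y_2}2 .$$
Because $(\sin y_1+\sin y_2)\tan y_-=\cos y_2-\cos y_1$, this gives
$$\sin y_1\,\hat L_1y_1+\sin y_2\,\hat L_2y_1=(\kappa-2)\cos y_1 .$$
The symmetric identity holds for $y_2$. So on $\Sigma$, the operator $\omega_1\hat L_1+\omega_2\hat L_2$ acts on functions of $(y_1,y_2)$ as
$$\sum_{j=1}^2\frac{\frac\kappa2\sin y_j\,\partial_{y_j}^2+(\kappa-2)\cos y_j\,\partial_{y_j}}{\sin y_1+\sin y_2}.$$
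In the variables $y_\pm$ this is
$$\frac\kappa8\big(\partial_+^2+\partial_-^2+2\cot y_+\tan y_-\,\partial_+\partial_-\big)+\frac{\kappa-2}2\big(\cot y_+\,\partial_+-\tan y_-\,\partial_-\big).$$
Substituting $\partial_+=-\sin y_+\,\partial_{\xi_1}$ and $\partial_-=\cos y_-\,\partial_{\xi_2}$ gives $\Lambda$. ∎

Let $\mu$ be the probability measure on $\Sigma$ proportional to $\varrho\,d\xi$, where $\varrho=(1-|\xi|^2)^q$. On $\Sigma$ we have $G=4^{-q}(1-\xi_2^2)^{p/2}\varrho$, so
$$1/G\in L^1(\mu). \tag{4}$$

The operator $\Lambda$ does not raise degrees, so $e^{s\Lambda}P$ is a well-defined polynomial for every polynomial $P$. Put $\lambda_n=\frac\kappa8n^2+\frac{\kappa-2}2n$, and note that $\lambda_1=\frac{5\kappa}8-1>1$.

**Lemma 4.** *The operators $e^{s\Lambda}$, $s>0$, extend to a semigroup $S_s$ on $L^1(\mu)$ that has bounded continuous kernels and preserves $\mu$-integrals. For $s\ge1$,*
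$$\sup_\Sigma\Big|S_sh-\int h\,d\mu\Big|\le Ce^{-\lambda_1s}\|h\|_{L^1(\mu)}. \tag{5}$$

*Proof.* We have $\Lambda P=\frac\kappa8\varrho^{-1}\operatorname{div}\big(\varrho\,(\nabla P-\xi\,EP)\big)$, and $\varrho$ vanishes on the unit circle. So $\Lambda$ is symmetric on polynomials in $L^2(\mu)$.

Let $e_{n,0},\dots,e_{n,n}$ be an orthonormal basis of the polynomials of degree at most $n$ that are orthogonal to all polynomials of degree less than $n$. The polynomial $(\Lambda+\lambda_n)e_{n,k}$ has degree less than $n$. By symmetry it is orthogonal to all such polynomials, so it is zero.

For a polynomial $P$ of degree $n\ge1$, the Markov–Kellogg inequality [K] states that $\|\nabla P\|_\infty\le n^2\|P\|_\infty$ on the unit disc. Thus $|P|\ge\frac12\|P\|_\infty$ on the part of the disc within distance $1/(2n^2)$ of a maximum point. This set has $\mu$-measure at least $n^{-6}/C$, so $\|e_{n,k}\|_\infty\le Cn^3$.

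Consequently the series
$$1+\sum_{n\ge1}e^{-\lambda_ns}\sum_{k=0}^ne_{n,k}(\xi)e_{n,k}(\xi')$$
converges uniformly for each $s>0$, and equals $1+O(e^{-\lambda_1s})$ for $s\ge1$. By orthonormality it is the required kernel. ∎

## 4. The comparison argument

On $\Sigma$ define $F_\pm(t)=e^{\alpha t}u_\pm(\cdot,t)/G$. These functions lie in $L^1(\mu)$ by (4).

**Proposition 5.** *For $t_0\ge2$ and $s>0$, at every point of $\Sigma$,*
$$F_+(t_0+s)\le S_sF_+(t_0),\qquad F_-(t_0+s)\ge S_sF_-(t_0).$$

*Proof.* Fix a sign and $\delta>0$, and set
$$U(x,t)=\pm\frac1\delta\int_t^{t+\delta}u_\pm(x,t')\,dt'.$$
This is the $\mathbb P_x$-expectation of a bounded continuous function of $(d,t)$. By Lemma 1, $U$ is continuous on $\overline\Omega\times[2,\infty)$. It vanishes for $x\in\partial\Omega$, because $e^{-2}<\frac14$. By Lemma 2, for either sign,
$$U(x,t)\le\mathbb E_x\,U(X^j_\tau,t-\tau),\qquad j=1,2. \tag{6}$$

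Given $\varepsilon>0$, choose a polynomial $P$ with
$$|U(\cdot,t_0)-G\,P(\xi)|\le\varepsilon\quad\text{on }\Sigma. \tag{7}$$
To do so, approximate $U(\cdot,t_0)$ uniformly by some $h\in C_c(\Sigma)$, and apply the Weierstrass theorem to $h/G$. For $x\in\overline\Omega$ put
$$\phi(x,t)=e^{-\alpha(t-t_0)}G(x)\,\big(e^{(t-t_0)\Lambda}P\big)(\xi(x)).$$
This function is continuous, smooth for $x\in\Omega$, and zero for $x\in\partial\Omega$. By Lemma 3, $(L-\partial_t)\phi=0$ on $\Sigma$. We claim that
$$U\le\phi+\varepsilon\quad\text{on }\Sigma\times[t_0,\infty). \tag{8}$$

Suppose not. Then for some $\eta>0$ and $T>t_0$, the function
$$\Psi=U-\phi-\varepsilon-\eta(t-t_0)$$
takes a value $m>0$ on $\Sigma\times[t_0,T]$. Let $(x_N,t_N)$ maximize $\Psi-N(\theta-\pi)^2$ over the compact set $\overline\Omega\times[t_0,T]$. Then
$$\Psi(x_N,t_N)\ge m+N(\theta(x_N)-\pi)^2 .$$
Since $\Psi$ is bounded, a subsequence converges to a point $(x_*,t_*)$ at which $\theta=\pi$ and $\Psi\ge m$. Now $\Psi<0$ for $x\in\partial\Omega$, so $x_*\in\Sigma$. By (7), $t_*>t_0$. Hence $x_N\in\Omega$ and $t_N>t_0$ for large $N$ in the subsequence.

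Put $\psi=\phi+\eta t+N(\theta-\pi)^2$, so that $U-\psi$ is maximal at $(x_N,t_N)$. Fix $j$ and start $X^j$ at $x_N$. Let $\tau$ be the minimum of $\sigma\in(0,t_N-t_0)$ and the exit time from a fixed small ball around $x_N$. By (6), maximality and Itô's formula,
$$\begin{aligned}0&\le\mathbb E\,U(X^j_\tau,t_N-\tau)-U(x_N,t_N)\\&\le\mathbb E\,\psi(X^j_\tau,t_N-\tau)-\psi(x_N,t_N)=\mathbb E\int_0^\tau(L_j-\partial_t)\psi(X^j_{s},t_N-s)\,ds.\end{aligned}$$
Divide by $\sigma$ and let $\sigma\to0$. This gives
$$(L_j-\partial_t)\psi(x_N,t_N)\ge0\qquad\text{for both }j=1\text{ and }j=2.$$

Average these two inequalities with weights $\omega_j(x_N)$. Since $L$ annihilates $(\theta-\pi)^2$, we obtain $(L-\partial_t)\phi(x_N,t_N)\ge\eta$. Letting $N\to\infty$ contradicts $(L-\partial_t)\phi(x_*,t_*)=0$. This proves (8).

Now let $\varepsilon\to0$. By (7) and (4), $P\to U(\cdot,t_0)/G$ in $L^1(\mu)$. The kernel of $S_s$ is bounded, so (8) yields
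$$U(\cdot,t_0+s)\le e^{-\alpha s}\,G\,S_s\big(U(\cdot,t_0)/G\big)\quad\text{on }\Sigma.$$
Finally let $\delta\to0$. Since $u_\pm$ is right-continuous in $t$, we have $U\to\pm u_\pm$ pointwise. Dominated convergence, using (4), completes the proof. ∎

## 5. Proof of the theorem

**Step 1: the constant.** Let $m_\pm(t)=\int F_\pm(t)\,d\mu$. Integrating Proposition 5 shows that $m_+$ is nonincreasing and $m_-$ is nondecreasing on $[2,\infty)$. By (2), there is $t_1=t_1(\kappa)\ge2$ such that for $t\ge t_1$,
$$m_-(t)\le m_+(t)\le(1+Ce^{-t})\,m_-(t-Ce^{-t})\le(1+Ce^{-t})\,m_-(t).$$
So $m_+$ and $m_-$ have a common limit $C_0\in[0,\infty)$, which lies between them, and
$$|m_\pm(t)-C_0|\le CC_0e^{-t}\qquad(t\ge t_1). \tag{9}$$

**Step 2: configurations in $\Sigma$.** Fix a sign and omit it from the notation. Write $t=t'+n$ with $t'\in[t_1,t_1+1)$ and $n\ge1$ an integer. Put
$$h_0=F(t'),\qquad h_k=F(t'+k)-S_1F(t'+k-1)\quad(k\ge1).$$
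By Proposition 5, each $h_k$ has constant sign. Its $L^1(\mu)$ norm therefore equals $|\int h_k\,d\mu|$, which is at most $CC_0e^{-k}$ by (9).

Telescoping gives $S_1F(t-1)=\sum_{k=0}^{n-1}S_{n-k}h_k$. By (5) and $\lambda_1>1$,
$$|S_1F(t-1)-m(t-1)|\le CC_0\sum_{k=0}^{n-1}e^{-\lambda_1(n-k)}e^{-k}\le CC_0e^{-t}.$$
We also have $S_1F_-(t-1)\le F_-(t)\le F_+(t)\le S_1F_+(t-1)$. Together with (9), this gives
$$u_\pm(x,t)=C_0e^{-\alpha t}G(x)\big(1+O(e^{-t})\big),\qquad x\in\Sigma,\ t\ge t_1+1. \tag{10}$$

**Step 3: all configurations.** Let $x\in\Omega\setminus\Sigma$ and $t\ge t_1+1+\pi$. Let $X=X^1$ if $\theta(x)>\pi$, and $X=X^2$ otherwise. For $0<\varepsilon<G(x)$, let $\tau$ be the first time that $X$ hits $\Sigma\cup\{G=\varepsilon\}$.

By (3), $\theta(X_s)$ moves towards $\pi$ at speed at least $1$ until time $\tau$. Indeed, $\cot a+\cot b\ge1$ when $a,b>0$ and $a+b\le\pi/2$. So $\tau\le\pi$. The set $\{G\ge\varepsilon\}$ is compact in $\Omega$, so $\tau$ is smaller than the lifetime of $X$. Lemma 3 and Itô's formula give
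$$\mathbb E_x[e^{\alpha\tau}G(X_\tau)]=G(x).$$

Moreover,
$$u_\pm(X_\tau,t-\tau)=C_0e^{-\alpha(t-\tau)}G(X_\tau)\big(1+O(e^{-t})\big)+o(1),$$
where $o(1)\to0$ uniformly as $\varepsilon\to0$. If $X_\tau\in\Sigma$, this is (10). If $G(X_\tau)=\varepsilon$, both sides are uniformly small, by Lemma 1 and compactness of $\overline\Omega$.

Take expectations, apply Lemma 2, and let $\varepsilon\to0$. This bounds $u_+(x,t)$ from above and $u_-(x,t)$ from below. By (2), uniformly in $x\in\Omega$,
$$\mathbb P_x[d<r]=C_0G(x)r^\alpha\big(1+O(r)\big),\qquad r\le e^{-t_1-1-\pi}. \tag{11}$$

**Step 4: all domains.** Apply Koebe's growth theorem to $f$ on $B(z_0,R)$. It shows that $f(B(z_0,r))$ lies between the two discs about $0$ of radii $|f'(z_0)|\,r\,(1\pm r/R)^{-2}$. By the Schwarz lemma, $|f'(z_0)|\le1/R$. So (11) and conformal invariance give the formula in the theorem.

**Step 5: $C_0>0$.** Suppose $C_0=0$. All the errors above are relative, so the formula shows that each point of $D$ has a deterministic neighbourhood that almost surely misses $K$. Hence $K=\emptyset$ almost surely, for each choice of marked points.

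Now consider SLE in the upper half-plane from $0$ to $\infty$. By (F4), there is almost surely a time $t$ with $\gamma(t)\notin\mathbb R$ and $\gamma[0,t)\cap\gamma(t,\infty]=\emptyset$. Let $I$ be the convex hull of $\gamma[0,t]\cap\mathbb R$. Each point of $I$ either lies on $\gamma[0,t)$ or is separated from $\infty$ by $\gamma[0,t]$. So the closed set $\gamma[t,\infty]$ misses $I$.

It therefore misses some open interval $A_1\supset I$ with rational endpoints. With these endpoints as $b_1,b_2$, condition (1) holds at $t$. There are only countably many such intervals, so $\mathbb P[K\ne\emptyset]>0$ for some deterministic $b_1,b_2$. This is a contradiction, and the theorem is proved. ∎

## 6. The topological definition of a cut point

Let $\Gamma=\gamma[0,\infty]\cup A_1\cup A_2$. We check that, almost surely, $K$ is exactly the set of $z\in\Gamma\cap D$ for which $\Gamma\setminus\{z\}$ is disconnected.

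Let $z=\gamma(t)\in D$, where $t$ is a cut time. The sets $A_1\cup\gamma[0,t]$ and $A_2\cup\gamma[t,\infty]$ cover $\Gamma$ and meet only at $z$. They are closed in $\Gamma$, since $b_1,b_2\notin\Gamma$. So $\Gamma\setminus\{z\}$ is disconnected.

Conversely, suppose that $\Gamma\setminus\{z\}$ is disconnected. If $z$ is visited only once, at time $t$, then $\Gamma\setminus\{z\}$ is the union of the two connected sets in (1). These must be disjoint, so $z\in K$.

Otherwise, by (F4), $z$ is visited at exactly two times $s<t$. Choose a rational $\tau\in(s,t)$, and let $\gamma'$ be the SLE obtained by mapping out $\gamma[0,\tau]$. Since $z\in\gamma[0,\tau]$, the point $\gamma'(t)$ lies on the boundary. By (F4), $\gamma'[\tau,t)$ meets $\gamma'(t,\infty]$, and hence $\gamma(s,t)$ meets $\gamma(t,\infty]$. By reversibility, $\gamma(s,t)$ also meets $\gamma[0,s)$. Then
$$\Gamma\setminus\{z\}=\big(A_1\cup\gamma[0,s)\big)\cup\gamma(s,t)\cup\big(\gamma(t,\infty]\cup A_2\big)$$
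is connected, a contradiction.
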